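\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the scale invariant estimates for elliptic equations with lower order coefficients in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sakellaris's maximum principle, Moser estimate, reverse Moser estimate, Harnack inequality and continuity estimate for $-\dive(A\nabla u+bu)+c\nabla u+du=-\dive f+g$, with constants that depend on the lower order coefficients only through their critical Lorentz norms. Testing with one well chosen truncation gives a Caccioppoli inequality, and one linear recursion for De Giorgi levels turns it into the global, interior and boundary bounds. No symmetrization, existence theory or approximation of the coefficients is needed. We also obtain the reverse Moser estimate for every exponent below $\frac{n}{n-2}$.
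\end{abstract}

\section{Introduction}

This article concerns pointwise bounds for the equation $\cL u=-\dive f+g$ in an arbitrary open set $\Omega\subseteq\R^n$, $n\geq3$, where
\[
\cL u=-\dive(A\nabla u+bu)+c\nabla u+du.
\]
The matrix $A$ is measurable, with $Az\cdot z\geq\lambda|z|^2$ and $|Az|\leq\Lambda|z|$ for $z\in\R^n$, where $\lambda>0$. The data satisfy
\[
K:=\|f\|_{n,1}+\|g\|_{\frac n2,1}<\infty.
\]
We write $c=c_1+c_2$ and assume throughout that, for some $q<\infty$,
\begin{equation}\label{H}
\|b\|_{n,1},\ \|c_1\|_{n,q},\ \|d\|_{\frac n2,1}\leq M,\qquad\|c_2\|_{n,\infty}\leq\xi.
\end{equation}
Here $M$ is arbitrary, and $\xi>0$ is a small constant independent of $M$, $q$ and $\Lambda$. For upper bounds we also assume
\begin{equation}\label{Sm}
\min\{\|b\|_{n,\infty},\|c\|_{n,\infty}\}\leq\delta,\qquad\|d\|_{\frac n2,\infty}\leq\delta,
\end{equation}
with $\delta=\delta(n,q,\lambda,M)>0$.

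The following estimates are due to Sakellaris \cite{Sak}. Under \eqref{H} and \eqref{Sm}, subsolutions obey the maximum principle and the Moser estimate,
\begin{equation}\label{up}
\sup_\Omega u\leq C\sup_{\partial\Omega}u^++CK,\qquad
\sup_{B_r}u\leq C\Big(\fint_{B_{2r}}(u^+)^p\Big)^{1/p}+CK\quad(p>0).
\end{equation}
Under \eqref{H} alone, nonnegative supersolutions in $B_{2r}$ obey the reverse Moser estimate
\begin{equation}\label{low}
\Big(\fint_{B_r}u^a\Big)^{1/a}\leq C\inf_{B_{r/2}}u+CK
\end{equation}
for some $a=a(n)>0$. These lead to the main theorems of \cite{Sak}, the Harnack inequality and the continuity of solutions. In each of them, $C$ is independent of the size of the domain and depends on $b,c,d$ only through $M$ and $q$.

We reprove \eqref{up} and \eqref{low}, with their boundary versions, in Propositions~\ref{MP}, \ref{Moser} and \ref{Lower}. The Harnack inequality and the continuity estimate are Theorems~\ref{Harnack} and \ref{Cont}. Condition \eqref{Sm} contains both cases considered in \cite{Sak}: small $\|c\|_{n,\infty}$ and $\|d\|_{\frac n2,1}$ (take $c_1=0$, $q=n$), and small $\|b\|_{n,1}$ and $\|d\|_{\frac n2,1}$. Our argument gives slightly more. Only weak norms have to be small, and \eqref{low} holds in the whole range $0<a<\frac n{n-2}$, which is not reached in \cite{Sak}.

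\subsection*{The techniques}

In \cite{Sak}, the maximum principle comes from a differential inequality for the decreasing rearrangement of $u$ and two applications of Gr\"onwall's lemma. That argument does not accommodate cutoff functions. The local bound is therefore built separately, from the classical Moser estimate, auxiliary Dirichlet problems, a perturbation argument, an approximation of the coefficients and an induction on their norms.

We replace all of this by two observations. The first is that, if a function is cut into horizontal slices, then the bilinear form of $\cL$ is almost triangular on these slices. The coefficient $b$ couples a slice only to those below it, and $c$ only to those above it. Under \eqref{Sm}, one slice is then a test function that controls the whole energy (Lemma~\ref{Slice}), and a Caccioppoli inequality follows.

The second is that De Giorgi's levels $k_j$ can be chosen so that the measures of the superlevel sets decay geometrically. The Caccioppoli inequality then reads
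\[
k_{j+1}\leq\big(1+C2^{-j}+C\beta_j\big)k_j+C\gamma_j,
\]
where $\sum\beta_j\leq C(\|b\|_{n,1}+\|d\|_{\frac n2,1})$ and $\sum\gamma_j\leq CK$. So the levels stay bounded. Cutoff functions contribute only the term $2^{-j}$, and the global, interior and boundary bounds have the same proof.

Apart from basic properties of Sobolev and Lorentz spaces, the only results we quote are the Sobolev and John--Nirenberg inequalities.

\subsection*{Past works}

Slicing a function so that a large coefficient is small on each slice is an idea of Bottaro and Marina \cite{BM}. The work closest to ours in method is that of Mourgoglou \cite{Mou}. He used their splitting to prove standard and refined Caccioppoli inequalities under sign conditions, allowing drifts in $L^{n,q}$. His pointwise estimates come from Moser iteration, under sign conditions or Dini type Kato conditions that do not cover \eqref{H}. Sign conditions are also assumed in \cite{SakG} and, for the Neumann problem, in \cite{KS}. We know of no proof of the results above other than the one in \cite{Sak}.

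The level set method is De Giorgi's \cite{DG}. Letting the solution determine the next level goes back to Kilpel\"ainen and Mal\'y \cite{KM}; see \cite[Section 12]{DM} for a recent global variant. The use of $\log u$ and of the John--Nirenberg inequality is due to Moser \cite{M60,M61}. We follow \cite[Chapter 8]{GT} in absorbing the data into $u$, in truncating at the boundary and in deducing continuity. From \cite{Sak} we take the superadditivity of Lorentz norms, and the observation that a supersolution can be turned into a subsolution of an equation satisfying \eqref{Sm}. Our contribution is the treatment of \eqref{Sm} in Lemma~\ref{Slice} and the way these tools are combined.

\section{Preliminaries}

\subsection{Definitions}

Set $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. Suprema and infima are essential. The Lorentz quasinorms are
\[
\|h\|_{p,q}^q=p\int_0^\infty t^{q-1}|\{|h|>t\}|^{q/p}\,dt,\qquad\|h\|_{p,\infty}=\sup_{t>0}t\,|\{|h|>t\}|^{1/p}.
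\]
Since $L^{p,q}$ embeds in $L^{p,q'}$ for $q<q'\leq\infty$, we assume from now on that $q\geq n$. We extend $b,c,d,f,g$ by zero outside $\Omega$. Their norms are invariant under the scaling of the equation. Unless we say otherwise, $C$ depends only on $n,q,\lambda,\Lambda,M$ and on the exponents and ratios of radii in the statement at hand.

Let $Y^{1,2}(\Omega)$ consist of the $u\in L^{2^*}(\Omega)$ with $\nabla u\in L^2(\Omega)$, and let $Y_0^{1,2}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in it. The latter space is preserved by composition with Lipschitz functions that vanish at $0$. Put
\[
\cE(u,\phi)=\int_\Omega(A\nabla u+bu)\cdot\nabla\phi+(c\cdot\nabla u+du)\phi.
\]
A function $u$ in $Y^{1,2}(\Omega)$ or $W^{1,2}(\Omega)$ is a subsolution if
\begin{equation}\label{sub}
\cE(u,\phi)\leq\int_\Omega f\cdot\nabla\phi+g\phi
\end{equation}
for all $0\leq\phi\in C_c^\infty(\Omega)$. It is a supersolution if the opposite inequality holds, and a solution if both hold. We may test with any $0\leq\phi\in Y_0^{1,2}(\Omega)$ such that $\{\phi>0\}$ has finite measure and $u\in L^{2^*}(\{\phi>0\})$. For compactly supported $\phi$ this follows by mollification. In general, approximate $\phi$ by $\min\{\phi,\phi_j^+\}$, where $\phi_j\in C_c^\infty(\Omega)$ converge to $\phi$.

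We say that $u\leq s$ on $\partial\Omega$ if $(u-s)^+\in Y_0^{1,2}(\Omega)$, and $\sup_{\partial\Omega}u^+$ is the infimum of such $s>0$.

For local statements we replace $\Omega$ by its intersection with a ball, so that $\Omega\subseteq B_R$. A \emph{cutoff} is a Lipschitz function $\eta:\R^n\to[0,1]$ with compact support in $B_R$. We say that $u\leq s$ on $\partial\Omega\cap B_R$ if $\eta(u-s)^+\in Y_0^{1,2}(\Omega)$ for every cutoff $\eta$, and we define $u\geq s$ symmetrically. This is implied by the definition used in \cite{GT,Sak}, and it ensures that $(u-s)^+$, extended by zero, belongs to $W^{1,2}_{\rm loc}(B_R)$. When $\Omega=B_R$ it holds for every $s$, so interior estimates are special cases of boundary estimates.

\subsection{Main lemmas}

The three lemmas of this section do not involve the equation. The first is a well known form of Hardy's inequality, which we prove by Maz'ya's truncation argument.

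\begin{lemma}\label{Hardy}
There is $S=S(n)$ such that $\|h\phi\|_2\leq S\|h\|_{n,\infty}\|\nabla\phi\|_2$ for all $h\in L^{n,\infty}(\R^n)$ and $\phi\in Y_0^{1,2}(\R^n)$.
\end{lemma}
\begin{proof}
Suppose $\|h\|_{n,\infty}=1$, and let $G_k=\{|\phi|>2^k\}$ for $k\in\mathbb Z$. Then
\[
4^k\int_{G_k}|h|^2\leq4^k\int_0^\infty2t\min\{|G_k|,t^{-n}\}\,dt=C_n4^k|G_k|^{2/2^*}\leq C_n'\int_{G_{k-1}\setminus G_k}|\nabla\phi|^2,
\]
by the Sobolev inequality for $\min\{(|\phi|-2^{k-1})^+,2^{k-1}\}$. Now sum over $k$.
\end{proof}

We fix $\xi_0=\lambda/(8S)$ and always take $\xi\leq\xi_0$. Let
\[
W=|b|+|c|+|d|^{1/2},\qquad W_1=|b|+|c_1|+|d|^{1/2}.
\]
Then $W\leq W_1+|c_2|$ and $\|W_1\|_{n,q}\leq C(n,q,M)$. Hence there is $\Gamma=\Gamma(n,q,\lambda,M)$ with
\begin{equation}\label{Gamma}
\|W\phi\|_2\leq\Gamma\|\nabla\phi\|_2,\qquad\phi\in Y_0^{1,2}(\R^n).
\end{equation}
The next lemma is the Bottaro--Marina splitting. It makes this constant small between consecutive levels of a given function.

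\begin{lemma}\label{Split}
Let $w$ be measurable in $\Omega$ and $0<T\leq\infty$. There are levels $0=t_0<\dots<t_N=T$, with $N\leq N_0(n,q,M,\xi)$, such that the sets $D_i=\{t_{i-1}<w<t_i\}$ satisfy
\[
\|W\phi\|_{L^2(D_i)}\leq2S\xi\|\nabla\phi\|_2,\qquad\phi\in Y_0^{1,2}(\R^n).
\]
\end{lemma}
\begin{proof}
The set function
\[
\nu(D)=\|W_1\chi_D\|_{n,q}^q=n\int_0^\infty t^{q-1}|D\cap\{W_1>t\}|^{q/n}\,dt
\]
is continuous along monotone sequences of sets. It is superadditive on disjoint sets because $q\geq n$. Choose $\varepsilon=\varepsilon(n,q,\xi)>0$ so that $\nu(D)\leq\varepsilon$ implies $\|W_1\chi_D\|_{n,\infty}\leq\xi$.

Given $t_{i-1}<T$, let $t_i$ be the largest $t\in(t_{i-1},T]$ with $\nu(\{t_{i-1}<w<t\})\leq\varepsilon$. If $t_i<T$, then $\nu(\{t_{i-1}<w\leq t_i\})\geq\varepsilon$, so $T$ is reached in at most $1+\nu(\Omega)/\varepsilon$ steps. Finally, apply Lemma~\ref{Hardy} to $W_1\chi_{D_i}$ and to $c_2$.
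\end{proof}

The last lemma is the reason why the second Lorentz index of $b,d,f,g$ has to be $1$. Write
\[
\Phi_{f,g}(E)=\|f\|_{L^2(E)}+\|g\|_{L^{2_*}(E)}.
\]

\begin{lemma}\label{Sum}
Let $r>0$, $r_j=4^{-j}r$ and $|E_j|\leq r_j^n$ for $j\geq1$. Then
\[
\sum_{j\geq1}r_j^{1-\frac n2}\Phi_{f,g}(E_j)\leq C_n\big(\|f\|_{n,1}+\|g\|_{\frac n2,1}\big).
\]
\end{lemma}
\begin{proof}
Let $(h,p,s)$ be $(f,n,2)$ or $(g,\frac n2,2_*)$. In both cases $\frac np-\frac ns=1-\frac n2<0$. If $G$ is a set of measure $\ell^n$, then
\[
\sum_jr_j^{1-\frac n2}\|\chi_G\|_{L^s(E_j)}\leq\sum_{r_j\leq\ell}r_j^{\frac np}+\ell^{\frac ns}\sum_{r_j>\ell}r_j^{\frac np-\frac ns}\leq C_n|G|^{1/p}.
\]
Take $G=\{|h|>t\}$, integrate over $t>0$, and use Minkowski's inequality for $|h|=\int_0^\infty\chi_{\{|h|>t\}}\,dt$.
\end{proof}

\section{Global estimates}

In this section and the next, \eqref{H} is assumed with $\xi=\xi_0$.

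\subsection{The main estimate}

The form $\cE$ need not be coercive. The following lemma is a substitute for coercivity. It determines $\delta$, and it is the only place where \eqref{Sm} enters.

\begin{lemma}\label{Slice}
There are $\delta,\kappa>0$, depending only on $n,q,\lambda,M$, such that \eqref{Sm} implies the following. For every $0\leq w\in Y_0^{1,2}(\Omega)$ there is $\phi\in Y_0^{1,2}(\Omega)$ with
\[
0\leq\phi\leq w,\qquad|\nabla\phi|\leq|\nabla w|,\qquad\cE(w,\phi)\geq\kappa\|\nabla w\|_2^2.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Split} with $T=\infty$, and set
\[
w_i=\min\{w,t_i\}-\min\{w,t_{i-1}\},\qquad x_i=\|\nabla w_i\|_2.
\]
Then $w=\sum w_i$, $\nabla w_i=\chi_{D_i}\nabla w$, and $w_j=0$ on $D_i$ when $j>i$. Therefore
\[
\cE(w,w_i)=\int A\nabla w_i\cdot\nabla w_i+\sum_{j\leq i}\int w_j\,b\cdot\nabla w_i+\sum_{j\geq i}\int w_i\,c\cdot\nabla w_j+\sum_j\int d\,w_jw_i.
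\]
By Lemma~\ref{Split}, the $b$ and $c$ terms with $j=i$ are together at most $2S\xi_0x_i^2=\frac\lambda4x_i^2$ in absolute value. Suppose first that $\|c\|_{n,\infty}\leq\delta$. Estimating the remaining $b$ terms by \eqref{Gamma}, and the remaining $c$ and $d$ terms by Lemma~\ref{Hardy}, we get
\begin{equation}\label{tri}
\cE(w,w_i)\geq x_i\Big(\frac{3\lambda}4x_i-\Gamma\sum_{j<i}x_j-(S+S^2)\delta\sum_jx_j\Big).
\end{equation}
If instead $\|b\|_{n,\infty}\leq\delta$, we get \eqref{tri} with $j>i$ in place of $j<i$. Numbering the slices from the top in that case, we may assume \eqref{tri}.

Let $\theta=\min\{\frac12,\frac\lambda{8\Gamma}\}$ and $L=N_0\theta^{-N_0}$, and choose $i$ that maximizes $\theta^ix_i$. Then $x_j\leq\theta^{i-j}x_i$ for all $j$, so
\[
\Gamma\sum_{j<i}x_j\leq2\theta\Gamma x_i\leq\frac\lambda4x_i,\qquad\|\nabla w\|_2\leq\sum_jx_j\leq Lx_i.
\]
With $\delta=\frac{\lambda}{4(S+S^2)L}$, \eqref{tri} gives $\cE(w,w_i)\geq\frac\lambda4x_i^2\geq\frac\lambda{4L^2}\|\nabla w\|_2^2$. Take $\phi=w_i$.
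\end{proof}

To treat global and local bounds together, we call a pair $(k,\eta)$ \emph{admissible} for a subsolution $u$ in either of two situations:
\begin{itemize}
\item $u\in Y^{1,2}(\Omega)$, $\eta\equiv1$, $k>0$ and $u\leq k$ on $\partial\Omega$;
\item $\Omega\subseteq B_R$, $u\in W^{1,2}(\Omega)$, $\eta$ is a cutoff, $k\geq0$ and $u\leq k$ on $\partial\Omega\cap B_R$.
\end{itemize}
In both, $\eta(u-k)^+\in Y_0^{1,2}(\Omega)$, the set where this function is positive has finite measure, and $u\in L^{2^*}$ on that set. Increasing $k$ preserves admissibility.

\begin{lemma}\label{Cacc}
Assume \eqref{Sm}, and let $(k,\eta)$ be admissible for a subsolution $u$. With $v=(u-k)^+$ and $E=\{\eta v>0\}$,
\[
\|\eta v\|_{2^*}\leq C\big(\|v\nabla\eta\|_2+k\Phi_{b,d}(E)+\Phi_{f,g}(E)\big).
\]
If $\eta\equiv1$, then $C$ does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
Let $w=\eta v$, and take $\phi$ from Lemma~\ref{Slice}. Put $X=\|\nabla w\|_2$, $Y=\|v\nabla\eta\|_2$ and $F=k\Phi_{b,d}(E)+\Phi_{f,g}(E)$. Since $\phi\leq\eta v$, both $\|\eta\nabla v\|_2$ and $\|\nabla(\eta\phi)\|_2$ are at most $X+Y$. The function $\eta\phi$ vanishes outside $E$, and $u=v+k$ on $E$. So \eqref{sub} and the Sobolev inequality give
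\[
\cE(v,\eta\phi)\leq\int_E(f-kb)\cdot\nabla(\eta\phi)+(g-kd)\eta\phi\leq C_nF(X+Y).
\]
By the product rule, the bound $\phi\leq\eta v$ and \eqref{Gamma},
\begin{align*}
\cE(w,\phi)-\cE(v,\eta\phi)&=\int vA\nabla\eta\cdot\nabla\phi-\phi A\nabla v\cdot\nabla\eta+v\phi\,(c-b)\cdot\nabla\eta\\
&\leq\Lambda XY+\Lambda(X+Y)Y+\Gamma XY.
\end{align*}
Thus $\kappa X^2\leq C(F+Y)(X+Y)$, which implies $X\leq C(F+Y)$. We conclude by the Sobolev inequality. If $\eta\equiv1$, then $Y=0$ and $\Lambda$ does not appear.
\end{proof}

We now iterate this inequality.

\begin{lemma}\label{Iter}
Assume \eqref{Sm}. Let $r>0$, and let the pairs $(s,\eta_j)$, $j\geq0$, be admissible for a subsolution $u$. Suppose that $|\nabla\eta_j|\leq2^j/r$, and that $\eta_j=1$ on $\{\eta_{j+1}>0\}$. Then, almost everywhere on the subset of $\Omega$ where all the $\eta_j$ equal $1$,
\[
u\leq C\big(s+r^{1-\frac n2}\|\eta_0(u-s)^+\|_{2^*}+K\big).
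\]
If $\eta_j\equiv1$ for all $j$, then $C$ does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
Let $r_j=4^{-j}r$ and $k_0=s$, and define
\[
w_j=\eta_j(u-k_j)^+,\qquad E_j=\{w_j>0\},\qquad k_{j+1}=k_j+r_{j+1}^{1-\frac n2}\|w_j\|_{2^*}.
\]
Let $j\geq1$. On $E_j$ we have $w_{j-1}=u-k_{j-1}>k_j-k_{j-1}$, so Chebyshev's inequality gives $|E_j|\leq r_j^n$. (If $w_{j-1}=0$, then $E_j$ is null.) By H\"older's inequality,
\[
\|(u-k_j)^+\nabla\eta_j\|_2\leq\frac{2^j}r\|w_{j-1}\|_{L^2(E_j)}\leq2^{-j}\|w_{j-1}\|_{2^*}\leq2^{-j}r_j^{\frac n2-1}k_j.
\]
Set $\beta_j=r_j^{1-\frac n2}\Phi_{b,d}(E_j)$ and $\gamma_j=r_j^{1-\frac n2}\Phi_{f,g}(E_j)$. Lemma~\ref{Cacc} now yields
\[
k_{j+1}\leq\big(1+C2^{-j}+C\beta_j\big)k_j+C\gamma_j,\qquad j\geq1.
\]
By Lemma~\ref{Sum}, $\sum\beta_j\leq C_nM$ and $\sum\gamma_j\leq C_nK$. Hence
\[
k_\infty:=\sup_jk_j\leq e^{C(1+M)}(k_1+CK).
\]
The set where $u>k_\infty$ and all the $\eta_j$ equal $1$ lies in every $E_j$, so it is null.
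\end{proof}

\subsection{The maximum principle}

\begin{prop}\label{MP}
Assume \eqref{Sm}. Every subsolution $u\in Y^{1,2}(\Omega)$ satisfies
\[
\sup_\Omega u\leq C\sup_{\partial\Omega}u^++CK,\qquad C=C(n,q,\lambda,M).
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{Iter} with $\eta_j\equiv1$ and $s>\sup_{\partial\Omega}u^+$. Let $r\to\infty$, and then let $s\downarrow\sup_{\partial\Omega}u^+$.
\end{proof}

\begin{remark}
The same proof gives the global bound of \cite{Sak} without \eqref{Sm}. Choose $\tau_0>0$, depending on $b$ and $d$ themselves, so that $\|b\chi_G\|_{n,\infty}\leq\delta$ and $\|d\chi_G\|_{\frac n2,\infty}\leq\delta$ whenever $|G|\leq\tau_0$. Let $s>\sup_{\partial\Omega}u^+$ be such that $G=\{u>s\}$ has measure at most $\tau_0$. We apply Lemma~\ref{Slice} only to functions that vanish outside $G$, and for these we may replace $b,d$ by $b\chi_G,d\chi_G$. Hence $\sup_\Omega u\leq C(s+K)$. By Chebyshev's inequality, for every $p>0$,
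\[
\sup_\Omega u\leq C\sup_{\partial\Omega}u^++C\tau_0^{-1/p}\|u^+\|_p+CK.
\]
\end{remark}

\section{Local boundedness}

Lemma~\ref{Iter} already contains the Moser estimate with exponent $2^*$. The following standard interpolation lowers the exponent. We will use it for supersolutions as well.

\begin{lemma}\label{Interp}
Let $0\leq v\in L^{2^*}_{\rm loc}(B_1)$ satisfy $\|\eta v\|_{2^*}\leq C_1\|v\nabla\eta\|_2+T$ for all cutoffs $\eta$ in $B_1$. Then, for $p>0$ and $0<\rho<\rho'\leq1$,
\[
\|v\|_{L^{2^*}(B_\rho)}\leq C\|v\|_{L^p(B_{\rho'})}+2T,\qquad C=C(n,p,C_1,\rho'-\rho).
\]
\end{lemma}
\begin{proof}
We may assume $p<2$, so that $\ell=n(\frac1p-\frac1{2^*})>1$. Let $\zeta$ be a cutoff in $B_{\rho'}$ with $\zeta=1$ on $B_\rho$ and $|\nabla\zeta|\leq2/(\rho'-\rho)$. Taking $\eta=\zeta^\ell$ and using H\"older's inequality, we get
\[
\|\zeta^\ell v\|_{2^*}\leq C\|\zeta^{\ell-1}v\|_2+T\leq C\|\zeta^\ell v\|_{2^*}^{1-1/\ell}\|v\|_{L^p(B_{\rho'})}^{1/\ell}+T.
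\]
Young's inequality finishes the proof.
\end{proof}

\begin{prop}\label{Moser}
Assume \eqref{Sm}, and let $\Omega\subseteq B_R$, $p>0$ and $0<\tau<1$. Let $u\in W^{1,2}(\Omega)$ be a subsolution with $u\leq s$ on $\partial\Omega\cap B_R$, where $s\geq0$. If $v$ denotes $(u-s)^+$ extended by zero, then
\[
\sup_{\Omega\cap B_{\tau R}}u\leq Cs+C\Big(\fint_{B_R}v^p\Big)^{1/p}+CK.
\]
When $\Omega=B_R$ one may take $s=0$.
\end{prop}
\begin{proof}
Scale to $R=1$, and let $\rho=\frac{1+\tau}2$. We have $\Phi_{f,g}(B_1)\leq C_nK$ and $\Phi_{b,d}(B_1)\leq C_nM$, for instance by Lemma~\ref{Sum}. So Lemmas~\ref{Cacc} and \ref{Interp} give
\[
\|v\|_{L^{2^*}(B_\rho)}\leq C\big(\|v\|_{L^p(B_1)}+s+K\big).
\]
Let $\rho_j=\tau+2^{-j}(\rho-\tau)$. Let $\eta_j$ equal $1$ on $B_{\rho_{j+1}}$, vanish outside $B_{\rho_j}$, and be affine in $|x|$ in between. Now apply Lemma~\ref{Iter} with $r=\frac{\rho-\tau}2$.
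\end{proof}

The boundary estimate in the form stated in \cite{Sak} follows by letting $s$ decrease to $\sup_{\partial\Omega\cap B_R}u^+$.

\section{The reverse Moser estimate and the Harnack inequality}

\subsection{The lower bound}

Here we do not assume \eqref{Sm}. If $\Omega\subseteq B_R$ and $u\geq m$ on $\partial\Omega\cap B_R$, we define
\[
\bar u=\min\{u,m\}\ \text{ in }\Omega,\qquad\bar u=m\ \text{ in }B_R\setminus\Omega,
\]
so that $\bar u\in W^{1,2}_{\rm loc}(B_R)$. We need two energy estimates for $\bar u$.

\begin{lemma}\label{Powers}
For $0<\sigma<\frac12$ there is $\xi=\xi(n,\lambda,\sigma)\in(0,\xi_0]$ such that \eqref{H} implies the following. Let $\Omega\subseteq B_1$, and let $u\in W^{1,2}(\Omega)$ satisfy $\cL u\geq0$, $\inf_\Omega u>0$, and $u\geq m>0$ on $\partial\Omega\cap B_1$. Then, for every cutoff $\eta$,
\begin{equation}\label{pow}
\|\eta\nabla\log\bar u\|_2\leq C\|\nabla\eta\|_2,\qquad\|\eta\bar u^\sigma\|_{2^*}\leq C\|\bar u^\sigma\nabla\eta\|_2.
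\end{equation}
\end{lemma}
\begin{proof}
Let $0<t\leq m$, $u_t=\min\{\bar u,t\}$ and $\gamma\in\{0,\sigma\}$. The function $\eta^2(u_t^{2\gamma-1}-t^{2\gamma-1})$ belongs to $Y_0^{1,2}(\Omega)$, vanishes outside $\{u<t\}$, and lies between $0$ and $\eta^2u^{2\gamma-1}$. We test with it, and write
\[
P=\eta u^{\gamma-1}|\nabla u|,\qquad V=u^\gamma|\nabla\eta|,\qquad Z=W\eta u^\gamma.
\]
The result is
\[
(1-2\gamma)\lambda\int_{\{u<t\}}P^2\leq\int_{\{u<t\}}\big(2\Lambda PV+2VZ+PZ+Z^2\big).
\]
By Young's inequality,
\begin{equation}\label{PVZ}
\|P\|_{L^2(\{u<t\})}\leq C\|V\|_{L^2(\{u<t\})}+C_0\|Z\|_{L^2(\{u<t\})},\qquad C_0=C_0(\lambda,\sigma).
\end{equation}
For $\gamma=0$ and $t=m$, this and \eqref{Gamma} prove the first estimate.

Now let $\gamma=\sigma$ and $\xi=\min\{\xi_0,(4SC_0)^{-1}\}$. Apply Lemma~\ref{Split} to $u$ with $T=m$, and put $X_i=\|\nabla(\eta u_{t_i}^\sigma)\|_2$, so that $X_0=0$. The set $\{u<t_i\}$ is the union of $\{u\leq t_{i-1}\}$, where $u=u_{t_{i-1}}$, and $D_i$, where $u=u_{t_i}$. Hence $\|Z\|_{L^2(\{u<t_i\})}\leq\Gamma X_{i-1}+2S\xi X_i$, and \eqref{PVZ} gives
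\[
X_i\leq C\|\bar u^\sigma\nabla\eta\|_2+C_0\Gamma X_{i-1}+\tfrac12X_i.
\]
After $N\leq N_0$ steps we have $\|\nabla(\eta\bar u^\sigma)\|_2=X_N\leq C\|\bar u^\sigma\nabla\eta\|_2$. The Sobolev inequality gives the second estimate.
\end{proof}

\begin{prop}\label{Lower}
For $0<a<\frac n{n-2}$ there is $\xi=\xi(n,\lambda,a)\in(0,\xi_0]$ such that \eqref{H} implies the following. Let $\Omega\subseteq B_R$ and $0<\tau<1$. Let $u\in W^{1,2}(\Omega)$ be a nonnegative supersolution with $u\geq m\geq0$ on $\partial\Omega\cap B_R$. Then
\[
\Big(\fint_{B_{\tau R}}\bar u^a\Big)^{1/a}\leq C\inf_{B_{\tau R}}\bar u+CK.
\]
When $\Omega=B_R$, the same holds with $u$ in place of $\bar u$.
\end{prop}
\begin{proof}
The last assertion follows by letting $m\to\infty$. Scale to $R=1$, and take $\xi$ from Lemma~\ref{Powers} with $\sigma=a/2^*<\frac12$.

For $K'>K$, the function $U=u+K'$ is a supersolution of the homogeneous equation in which $b$ and $d$ are replaced by $(bu-f)/U$ and $(du-g)/U$. These coefficients satisfy \eqref{H} with $C_n(M+1)$ in place of $M$. It suffices to prove the estimate for $U$ and $m+K'$, and then to let $K'\downarrow K$. So we may assume that $f=0$, $g=0$, $\inf_\Omega u>0$ and $m>0$.

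Let $\rho=\frac{1+\tau}2$. Multiplying $u$ and $m$ by a constant, we arrange that $\int_{B_\rho}\log\bar u=0$, which forces $m\geq1$. It remains to show that
\begin{equation}\label{goal}
\int_{B_\tau}\bar u^a\leq C\qquad\text{and}\qquad\inf_{B_\tau}\bar u\geq\frac1C.
\end{equation}

For every ball $B'$ of radius $t$ there is a cutoff $\eta$ in $B_1$ that equals $1$ on $B'\cap B_\rho$ and has $\|\nabla\eta\|_2^2\leq Ct^{n-2}$. So the first estimate in \eqref{pow} gives $\int_{B'\cap B_\rho}|\nabla\log\bar u|\leq Ct^{n-1}$. We use the John--Nirenberg inequality in the form of \cite[Theorem 7.21]{GT}: if $z\in W^{1,1}(B)$ has mean zero on a ball $B$, and $\int_{B'\cap B}|\nabla z|\leq Lt^{n-1}$ for all balls $B'$ of any radius $t$, then $\fint_Be^{c_n|z|/L}\leq C_n$. Thus
\begin{equation}\label{JN}
\int_{B_\rho}e^{p|\log\bar u|}\leq C
\end{equation}
for some $p>0$ with the same dependence as $C$. By the second estimate in \eqref{pow}, Lemma~\ref{Interp} applies to $v=\bar u^\sigma$ with exponent $p/\sigma$. Together with \eqref{JN}, it gives the first bound in \eqref{goal}.

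For the second bound, let $z=-\log u\in W^{1,2}(\Omega)$. Testing with $\psi/u$, where $0\leq\psi\in C_c^\infty(\Omega)$, we get
\[
0\leq\int(b-A\nabla z)\cdot(\nabla\psi+\psi\nabla z)+(d-c\cdot\nabla z)\psi.
\]
Since $A\nabla z\cdot\nabla z\geq0$, it follows that
\[
-\dive(A\nabla z)+(c-b)\nabla z\leq-\dive b+d.
\]
The only lower order coefficient of this operator is the drift $(c_1-b)+c_2$. So it satisfies \eqref{H} with $C_{n,q}M$ in place of $M$, and it satisfies \eqref{Sm} for every $\delta$. As $m\geq1$, we have $z\leq0$ on $\partial\Omega\cap B_1$, and $z^+$ extended by zero is $(\log\bar u)^-$. Proposition~\ref{Moser} in $\Omega\cap B_\rho$ and \eqref{JN} now give
\[
\sup_{B_\tau}\,(\log\bar u)^-\leq C\int_{B_\rho}|\log\bar u|+CM\leq C.\qedhere
\]
\end{proof}

The choice $a=1$ gives \eqref{low} with $\xi=\xi(n,\lambda)$. The boundary version in \cite{Sak} follows by letting $m$ increase to $\inf_{\partial\Omega\cap B_R}u$.

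\subsection{The Harnack inequality and continuity}

Let $\xi_1=\xi_1(n,\lambda)$ be the constant of Proposition~\ref{Lower} for $a=1$, and let $\delta=\delta(n,q,\lambda,M)$ be that of Lemma~\ref{Slice}.

\begin{thm}\label{Harnack}
Assume \eqref{H} with $\xi=\xi_1$ and \eqref{Sm} in $B_{2r}$. Every nonnegative solution $u\in W^{1,2}(B_{2r})$ of $\cL u=-\dive f+g$ satisfies
\[
\sup_{B_r}u\leq C\inf_{B_r}u+C\|f\|_{L^{n,1}(B_{2r})}+C\|g\|_{L^{\frac n2,1}(B_{2r})},\qquad C=C(n,q,\lambda,\Lambda,M).
\]
\end{thm}
\begin{proof}
Use Proposition~\ref{Moser} in $B_{3r/2}$ with $p=1$, and Proposition~\ref{Lower} in $B_{2r}$ with $a=1$:
\[
\sup_{B_r}u\leq C\fint_{B_{3r/2}}u+CK\leq C\inf_{B_{3r/2}}u+CK\leq C\inf_{B_r}u+CK.\qedhere
\]
\end{proof}

For $\rho\leq2r$, let $Q_{f,g}(\rho)$ be the supremum of $\|f\|_{L^{n,1}(B)}+\|g\|_{L^{\frac n2,1}(B)}$ over the balls $B\subseteq B_{2r}$ of radius $\rho$. This function is nondecreasing and tends to $0$ as $\rho\to0$.

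\begin{thm}\label{Cont}
Assume \eqref{H} with $\xi=\xi_1$ and \eqref{Sm} in $B_{2r}$, and let $0<\mu<1$. There is $\alpha\in(0,1)$, depending only on $n,q,\lambda,\Lambda,M,\mu$, such that every solution $u\in W^{1,2}(B_{2r})$ has a continuous representative in $B_r$, and for $x,y\in B_r$ and $h=|x-y|$,
\[
|u(x)-u(y)|\leq C\Big(\frac{h^\alpha}{r^\alpha}+Q_{b,d}(h^\mu r^{1-\mu})\Big)\Big(\fint_{B_{2r}}|u|+K\Big)+CQ_{f,g}(h^\mu r^{1-\mu}).
\]
Here $C=C(n,q,\lambda,\Lambda,M)$.
\end{thm}
\begin{proof}
Proposition~\ref{Moser}, applied to $\pm u$, gives $H:=\sup_{B_{3r/2}}|u|\leq C\fint_{B_{2r}}|u|+CK$. Put $\Sigma=HQ_{b,d}+Q_{f,g}$ and, for $\rho\leq r/2$, $\omega(\rho)=\osc_{B_\rho(x)}u$. For a constant $\ell$ with $|\ell|\leq H$, the function $u-\ell$ solves the equation with data $f-\ell b$ and $g-\ell d$, whose norms in $B_\rho(x)$ are at most $C\Sigma(\rho)$. Apply Proposition~\ref{Lower}, with $a=1$ and $\tau=\frac12$, to $u-\inf_{B_\rho(x)}u$ and to $\sup_{B_\rho(x)}u-u$. Adding the two estimates, we get
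\[
\omega(\rho)\leq C\big(\omega(\rho)-\omega(\rho/2)+\Sigma(\rho)\big).
\]
Thus $\omega(\rho/2)\leq2^{-\gamma}\omega(\rho)+\Sigma(\rho)$ for some $\gamma\in(0,1)$. By iteration,
\begin{equation}\label{oscil}
\omega(\rho)\leq C(\rho/\rho_1)^\gamma H+C\Sigma(\rho_1),\qquad0<\rho\leq\rho_1\leq r/2.
\end{equation}
So $\omega(\rho)\to0$ uniformly in $x$, and $u$ has a continuous representative. Let $\alpha=\gamma(1-\mu)$. If $(h/r)^{1-\mu}\leq\frac14$, use \eqref{oscil} with $\rho=2h$ and $\rho_1=\frac12h^\mu r^{1-\mu}$. Otherwise $|u(x)-u(y)|\leq2H\leq8(h/r)^\alpha H$.
\end{proof}

\begin{remark}
In \cite{Sak}, $q$ is not listed among the parameters of $\alpha$. In fact, if $\xi=\xi_1/4$, then \eqref{oscil} holds with $\gamma=\gamma(n,\lambda,\Lambda)$, by the familiar device of working on annuli where the drift is small.

Move $bu$ and $du$ to the right hand side, so that $b=0$, $d=0$, and the data have norms at most $C\Sigma(\rho)$ in $B_\rho(x)$. By the superadditivity used in Lemma~\ref{Split}, for all but at most $C$ of the radii $\rho=4^{-j}\rho_1$ we have $\|c_1\|_{n,\infty}\leq\xi_1/4$, hence $\|c\|_{n,\infty}\leq\xi_1$, on $B_\rho(x)\setminus B_{\rho/4}(x)$. For these radii, apply Theorem~\ref{Harnack} with $c_1=0$ to $u-\inf_{B_\rho(x)}u$, along a chain of balls in this annulus that covers $G=B_{3\rho/4}(x)\setminus B_{\rho/2}(x)$. This gives $\osc_Gu\leq\theta\omega(\rho)+C\Sigma(\rho)$ with $\theta=\theta(n,\lambda,\Lambda)<1$. Proposition~\ref{MP}, applied in $B_{3\rho/4}(x)$ to $u-\sup_Gu$ and $\inf_Gu-u$, gives the same bound for $\omega(\rho/4)$. In the iteration, the exceptional radii affect only $C$.
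\end{remark}

\begin{remark}
If \eqref{Sm} fails in $B_R$, it still holds in all sufficiently small balls. A covering argument then gives Proposition~\ref{Moser} and Theorems~\ref{Harnack} and \ref{Cont} under \eqref{H} alone, with constants that depend on $b$ and $d$ themselves, as in \cite{Sak}.
\end{remark}

\section{Optimality of the exponent}

Examples showing that the spaces in \eqref{H} cannot be enlarged within the Lorentz scale, and that the smallness conditions cannot be dropped, are given in \cite[Section 6]{Sak}. We comment only on the exponent $a$.

\begin{remark}
Let $\varepsilon\geq0$ and $c=-\varepsilon x/|x|^2$. The function $|x|^{2-n-\varepsilon}$ solves $-\Delta u+c\nabla u=0$ away from the origin, so $u_T=\min\{|x|^{2-n-\varepsilon},T\}$ is a supersolution in $B_1$. As $T\to\infty$, $\inf_{B_{1/2}}u_T$ stays bounded, while $\int_{B_{1/2}}u_T^a\to\infty$ if $a(n-2+\varepsilon)\geq n$. Hence the range of $a$ in Proposition~\ref{Lower} is sharp, and $\xi$ must tend to $0$ as $a\to\frac n{n-2}$.

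For large $\varepsilon$, the example also shows that bounds on the weak norms of the coefficients, which are all that the John--Nirenberg step uses, cannot give an exponent that depends only on $n$. The exponent in Lemma 5.2 of the arXiv version of \cite{Sak} should therefore be allowed to depend on those norms. The second estimate in \eqref{pow} supplies the dimensional exponent in \eqref{low}. It could be omitted for the Harnack inequality, since Proposition~\ref{Moser} holds for every $p>0$.
\end{remark}

\begin{thebibliography}{Mos61}

\bibitem[BM73]{BM} G. Bottaro and M. E. Marina, \emph{Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati}, Boll. Un. Mat. Ital. (4) \textbf{8} (1973), 46--56.

\bibitem[DG57]{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

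\bibitem[DM26]{DM} C. De Filippis and G. Mingione, \emph{Light rays of Lorentzian graphs and the Born--Infeld model}, arXiv:2609.25449.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[KM94]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem[KS23]{KS} S. Kim and G. Sakellaris, \emph{The Neumann Green function and scale invariant regularity estimates for elliptic equations with Neumann data in Lipschitz domains}, arXiv:2302.00132.

\bibitem[Mos60]{M60} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

\bibitem[Mos61]{M61} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

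\bibitem[Mou19]{Mou} M. Mourgoglou, \emph{Regularity theory and Green's function for elliptic equations with lower order terms in unbounded domains}, arXiv:1904.04722.

\bibitem[Sak21a]{SakG} G. Sakellaris, \emph{On scale-invariant bounds for the Green's function for second-order elliptic equations with lower-order coefficients and applications}, Anal. PDE \textbf{14} (2021), 251--299.

\bibitem[Sak21b]{Sak} G. Sakellaris, \emph{Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces}, J. Math. Pures Appl. \textbf{156} (2021), 179--214; arXiv:2005.14086.

\end{thebibliography}
\end{document}
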